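\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Ol}{{\mathcal O}}
\newcommand{\f}{\varphi}
\newcommand{\li}{{\mathcal L}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\proj}{\mathbb P}
\newcommand{\pu}{{\mathbb P^1}}
\DeclareMathOperator{\loc}{Locus}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cone}{NE}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Sec}{Sec}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Connected by curves of almost minimal degree]{Manifolds connected by rational curves of almost minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

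\begin{abstract}
Let $(X,H)$ be a polarized complex projective manifold of dimension $n$ in which two general points lie on a rational curve of degree $d$, and which is not covered by rational curves of degree at most $d-2$. The case $d=3$ was studied by Occhetta and Paterno. We classify these manifolds for every $d\ge 4$: they are exactly the blow-ups of $\proj^n$ along smooth subvarieties whose secant lines do not fill $\proj^n$. For $d=3$ the theorem of Occhetta and Paterno also allows blow-ups of Fano manifolds of index $(n+1)/3$. We prove that the centers of these blow-ups are points.
\end{abstract}

\maketitle

\section{Introduction}

Following the classification of conic-connected manifolds by Ionescu and Russo \cite{IR}, Occhetta and Paterno \cite{OP1,OP} investigated \emph{rationally cubic connected} (RCC) manifolds. These are the polarized manifolds $(X,H)$ in which two general points lie on a rational curve of $H$-degree three. The main theorem of \cite{OP}, recalled as Theorem~\ref{op} below, concerns those which are not covered by lines. It shows that such a manifold, of dimension $n$, is a blow-up along disjoint smooth centers, either of $\proj^n$ or of a Fano manifold of Picard number one and index $(n+1)/3$. In the second case the centers have dimension less than $(n+1)/3$.

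Here we extend that theorem to all degrees and sharpen it in degree three. We say that $(X,H)$ is \emph{$d$-connected} with respect to a family of rational curves $V$ if $H\cdot V=d$ and two general points of $X$ lie on a curve of $V$. For a smooth, possibly disconnected, $T\subset \proj^n$, we write $\Sec(T)$ for the union of the lines meeting $T$ in a scheme of length at least two. From degree four on the second case disappears, and the classification is complete.

\begin{theorem}\label{main}
Let $(X,H)$ be a polarized manifold of dimension $n\ge 2$ and let $d\ge 4$. The following are equivalent.
\begin{enumerate}
\item $(X,H)$ is $d$-connected and is not covered by rational curves of degree at most $d-2$.
\item There is a morphism $\f:X\to\proj^n$ which is the blow-up of $k\ge 0$ disjoint smooth centers $T_i$, with exceptional divisors $E_i$, such that
$$H\simeq \f^*\Ol_{\proj^n}(d)-\sum E_i\quad\text{and}\quad \Sec(T_1\cup\dots\cup T_k)\ne\proj^n.$$
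\end{enumerate}
Moreover, if (1) holds with respect to $V$, then $\f$ can be chosen so that the general curve of $V$ is the strict transform of a general line.
\end{theorem}

Centers are always irreducible, of codimension at least two. The divisor in (2) is ample for large $d$, so every smooth $T$ with $\Sec(T)\neq\proj^n$ occurs.

The implication from (1) to (2) comes from a result whose hypotheses are unchanged when $H$ is replaced by a multiple. Let $\mu$ be the least degree of a dominating family of rational curves on $X$, and let $\iota$ be the least degree of any rational curve on $X$.

\begin{theorem}\label{general}
Let $(X,H)$ be $d$-connected with respect to $V$, of dimension $n\ge2$, and suppose that
$$2d<3\mu\quad\text{and}\quad d<\mu+2\iota.$$
Then there is a blow-up $\f:X\to\proj^n$ of disjoint smooth centers such that the general curve of $V$ is the strict transform of a general line, and $H\simeq\f^*\Ol_{\proj^n}(d)-\sum a_iE_i$ with $1\le a_i\le d-\mu$.
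\end{theorem}

The statement becomes false if equality is allowed in either of the two hypotheses. For $d=\mu$ it is the characterization of $\proj^n$ by Cho, Miyaoka and Shepherd-Barron \cite{CMSB,Ke}, which we use in the proof. For $H=-K_X$, $\mu=n\ge3$ and $\rho_X>1$, the manifolds were classified by Casagrande and Druel \cite[Theorem 1.4]{CD}, with no assumption on $d$.

The proof starts, as in \cite{OP}, from the degenerate curves of $V$ through a general point. Each consists of a free curve and a ``tail'', and one has to show that a general curve of $V$ misses the divisors swept out by tails. The arguments used for this in \cite{IR,OP} need the tails to be numerically independent from $V$. Our argument does not, and this is what eliminates the second case. We first prove that a family of tails sweeping out a divisor has the expected dimension. If a general curve of $V$ met that divisor, we could then attach a tail to it and smooth the union. The resulting curves would move with two points fixed, and their degree is too small for that.

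RCC manifolds with $\mu=2$ lie on the boundary $2d=3\mu$. For them we lower the bound $\dim T_i<(n+1)/3$ of \cite{OP} to $\dim T_i=0$.

\begin{theorem}\label{cubic}
Let $(X,H)$ be an RCC manifold of dimension $n\ge 3$ which is not covered by lines. Then one of the following holds.
\begin{enumerate}
\item $(X,H)$ is as in Theorem \ref{main}(2), with $d=3$.
\item $n=3r-1$, and there is a Fano manifold $Y$ with $\pic(Y)=\mathbb ZH_Y$ and $-K_Y=rH_Y$, whose lines sweep out a subset of codimension one, such that $X$ is the blow-up $\f:X\to Y$ of $k\ge0$ points lying on no line, and $H\simeq\f^*H_Y-\sum E_i$. If $X$ is Fano, then $k=0$.
\end{enumerate}
Conversely, every pair $(Y,H_Y)$ as in (2) is RCC.
\end{theorem}

In particular, if $X$ is Fano and $\rho_X\ge2$, then $X$ is a blow-up of $\proj^n$. In \cite{OP} this is proved for $\rho_X\ge 3$. We have not been able to decide whether a manifold $Y$ as in (2) exists. By the last assertion of the theorem, this is precisely what remains to be settled in order to remove the second case in degree three.

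Sections \ref{back} and \ref{prel} collect the tools, and Section \ref{tails} studies the divisors of tails. Theorems \ref{main} and \ref{general} are proved in Section \ref{proofs}, and Theorem \ref{cubic} in Section \ref{rcc}. Only the latter uses the main theorem of \cite{OP}. Section \ref{ex} contains examples.

\section{Background material}\label{back}

We work over $\mathbb C$. A manifold is a smooth connected projective variety.

\subsection{Families of rational curves and stable maps}

A \emph{family of rational curves} $V$ is an irreducible component of $\mathrm{RatCurves}^n(X)$. Its universal $\pu$-bundle is denoted by $\U_V\to V$, the image of the evaluation map $\U_V\to X$ by $\loc(V)$, and the numerical class of its curves by $[V]$. We write $V_x$ for the subfamily of curves through $x$, and $\loc(V)_Z$ for the union of the curves meeting $Z$. The family is \emph{dominating} if $\loc(V)$ is dense, \emph{unsplit} if it is proper, and \emph{locally unsplit} if $V_x$ is proper for general $x\in\loc(V)$.

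We use the following facts from \cite[II.1--II.3]{Ko}. One has
$$\dim V\ge -K_X\cdot V+n-3.$$
The family is dominating if and only if it contains a free curve, and then equality holds. The evaluation map is smooth along free curves. The non-free curves of bounded degree lie in a proper closed subset of $X$.

\begin{lemma}\label{locus}
Let $V$ be a family of rational curves.
\begin{itemize}
\item[(a)] If $V_x$ is proper, then only finitely many of its curves pass through a given point $y\ne x$, and every curve in $\loc(V_x)$ has class in $\mathbb R_+[V]$.
\item[(b)] If $V$ is unsplit and $Z$ is closed and irreducible, then every curve in $\loc(V)_Z$ has class $\lambda[C_Z]+\nu[V]$, where $C_Z$ is a curve in $Z$, $\lambda\ge0$ and $\nu\in\mathbb Q$.
\end{itemize}
\end{lemma}

For (a) see \cite[II.5.5 and II.4.21]{Ko}. For (b) see \cite[Section 5]{ACO} and \cite[proof of Lemma 1.4.5]{BSW}.

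The spaces of genus zero stable maps to $X$ of given degree are projective, and they carry a universal family over the locus of maps without automorphisms \cite{FP}. At an unpointed stable map of class $\beta$, every component has dimension at least $-K_X\cdot\beta+n-3$. This follows from \cite[II.1.7]{Ko}, applied to a versal deformation of the source.

\begin{theorem}[{\cite{CMSB,Ke}; see \cite[Theorem 1.1]{CD}}]\label{cmsb}
A manifold of dimension $n$ with a locally unsplit dominating family $V$ such that $-K_X\cdot V=n+1$ is isomorphic to $\proj^n$, and $V$ is the family of lines.
\end{theorem}

Note that such a manifold is automatically Fano of Picard number one, by Lemma \ref{locus}(a).

\subsection{Contractions and secant varieties}

\begin{theorem}[{\cite[Theorem 4.1(iii)]{AW}}]\label{aw}
Let $\f:X\to Z$ be a birational extremal contraction of a manifold, supported by $K_X+rL$ with $L$ a $\f$-ample line bundle. If all the nontrivial fibers have dimension $r$, then $Z$ is smooth and $\f$ is the blow-up of a smooth subvariety.
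\end{theorem}

The next statement is the negativity lemma \cite[Lemma 3.39]{KM}, applied to a Stein factorization.

\begin{lemma}\label{neg}
Let $e:U\to X$ be a generically finite surjective morphism of normal projective varieties, and let $G$ be an effective Cartier divisor on $U$ whose image has codimension at least two. If $G$ is nonnegative on all the curves contracted by $e$, then $G=0$.
\end{lemma}

\begin{theorem}[{\cite[Chapter II]{Zak}}]\label{zak}
If $T\subset\proj^n$ is smooth, irreducible and not contained in a hyperplane, and if $\Sec(T)\ne\proj^n$, then $3\dim T\le 2(n-2)$.
\end{theorem}

\section{Preliminaries}\label{prel}

Let $(X,H)$ be a uniruled polarized manifold of dimension $n\ge 2$, with $\mu$ and $\iota$ as in the Introduction. Fix a dense open set $X^\circ\subset X$ such that all the rational curves of degree less than $2\mu$ which meet $X^\circ$ are free. Then every rational curve meeting $X^\circ$ has degree at least $\mu$.

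We need the following form of Mori's bend and break.

\begin{lemma}\label{bb}
Let $W$ be a dominating family with $H\cdot W<2\mu$. Then only finitely many curves of $W$ pass through two distinct points of $X^\circ$. Consequently $-K_X\cdot W\le n+1$, with equality if and only if two general points of $X$ lie on a curve of $W$.
\end{lemma}

\begin{proof}
Suppose that infinitely many curves of $W$ contain the distinct points $x_1,x_2\in X^\circ$. We obtain a smooth projective surface $S$, a fibration $S\to B$ with general fiber $\pu$, and a morphism $e:S\to X$ with two-dimensional image. The general fiber is mapped birationally onto a curve of $W$, and there are sections $\sigma_1,\sigma_2$ with $e(\sigma_i)=x_i$.

Each fiber is a tree of rational curves of total degree less than $2\mu$. Among its components not contracted by $e$, exactly one has image meeting $X^\circ$, and it has multiplicity one. Call it the main component. Consider a connected component of the union of the other curves of the fiber. If it meets $\sigma_i$, then $e$ contracts it to $x_i$, since otherwise a second non-contracted component would pass through $x_i$.

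Blowing down all components of the fibers except the main ones gives a $\pu$-bundle $\bar S\to B$. By the above, the total transform in $S$ of the image $\bar\sigma_i$ of $\sigma_i$ is contracted to $x_i$. Hence $\bar\sigma_1$ and $\bar\sigma_2$ are disjoint, and both have negative self-intersection by the Hodge index theorem. This is impossible, as disjoint sections of a $\pu$-bundle have opposite self-intersections.

It follows that $\U_W\times_W\U_W\to X\times X$ is generically finite onto its image. Its source has dimension $-K_X\cdot W+n-1$, which gives the second assertion.
\end{proof}

\begin{lemma}\label{trans}
Let $W$ be a dominating family with $H\cdot W<2\mu$, and let $E\subset X\setminus X^\circ$ be a prime divisor with $E\cdot W>0$. For a general $q\in E$ there is a curve of $W$ which meets $X^\circ$ and has a smooth branch transverse to $E$ at $q$.
\end{lemma}

\begin{proof}
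Let $W^\circ\subset W$ be the open set of curves meeting $X^\circ$. Over $W^\circ$ the evaluation map is smooth. So the inverse image of $E$ is a reduced divisor $Z$, all of whose components dominate $E$. The projection $Z\to W^\circ$ is finite and surjective, hence \'etale at a general point of $Z$. At such a point the curve is transverse to $E$.
\end{proof}

\section{Divisors of tails}\label{tails}

In this section $\beta\in N_1(X)$ is a class, of degree $d=H\cdot\beta$, such that
\begin{equation}\label{hyp}
-K_X\cdot\beta=n+1,\qquad d<2\mu,\qquad d<\mu+2\iota.
\end{equation}

\begin{definition}
A \emph{splitting} of $\beta$ is a pair $(\li,C)$ of families of rational curves such that $[\li]+[C]=\beta$ and some curve of $C$ meets both $X^\circ$ and $\loc(\li)$. If $\loc(\li)$ is a divisor, we call it a \emph{divisor of tails}.
\end{definition}

There are finitely many splittings, since the degrees are bounded. Fix one and put $r=-K_X\cdot\li$. We have $H\cdot C\ge\mu$, and therefore
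$$H\cdot\li\le d-\mu<\min\{\mu,2\iota\},\qquad H\cdot C\le d-\iota<\mu+\iota.$$
Thus $\li$ is unsplit, and $\loc(\li)$ is closed, irreducible and disjoint from $X^\circ$. The family $C$ is dominating. Moreover $C_x$ is proper for every $x\in X^\circ$, because a reducible or nonreduced rational cycle through $x$ has degree at least $\mu+\iota$.

Let $x\in X^\circ$ lie on a curve of $C$ which meets $\loc(\li)$. Let $P_x$ be the fiber over $x$ of the first evaluation map $\U_C\times_C\U_C\to X$. It is projective, of pure dimension $-K_X\cdot C-1=n-r$. By Lemma \ref{locus}(a) the second evaluation $P_x\to X$ is finite over $X\setminus\{x\}$. So its image
$$A_x:=\loc(C_x)$$
has pure dimension $n-r$. Using the first evaluation of $\U_\li\times_\li\U_\li$, we form
$$Q_x=P_x\times_X(\U_\li\times_\li\U_\li).$$
Up to the choice of branches, a point of $Q_x$ is a quadruple $(\gamma,q,\ell,y)$, where $\gamma$ is a curve of $C$ joining $x$ to $q$ and $\ell$ is a curve of $\li$ joining $q$ to $y$. Since $X$ is smooth, every component of $Q_x$ has dimension at least
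\begin{equation}\label{dimq}
(n-r)+(\dim\li+2)-n=n-1+\delta,
\end{equation}
where $\delta:=\dim\li-(r+n-3)\ge0$.

Let $\eta:Q_x\to\loc(\li)$ be the map given by the point $y$. Lemma \ref{locus}(a), applied to $C_x$ and to $\li_y$, gives:
\begin{itemize}
\item[$(*)$] on an irreducible curve in a fiber of $\eta$ which contains a point with $q\ne y$, the point $q$ is not constant.
\end{itemize}

The first lemma is the dimension count of \cite[Section 4]{OP}.

\begin{lemma}\label{indep}
If $[\li]$ is not proportional to $\beta$, then $\loc(\li)$ is a divisor and equals $\loc(\li)_{A_x}$.
\end{lemma}

\begin{proof}
Take a point of $Q_x$ with $q\ne y$. If it were not isolated in its $\eta$-fiber, then by $(*)$ there would be a curve in $A_x\cap\loc(\li_y)$. By Lemma \ref{locus}(a), $[C]$ and $[\li]$ would be proportional. So the point is isolated, and by \eqref{dimq} the closed set $\eta(Q_x)=\loc(\li)_{A_x}$ has dimension at least $n-1$. It is contained in the irreducible set $\loc(\li)\ne X$.
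\end{proof}

The next result makes no assumption on the class of $\li$. The idea of comparing normal bundles along a section of a ruled surface is borrowed from the proof of Theorem \ref{cmsb}; see \cite[Section 3.1]{Ke}.

\begin{proposition}\label{expected}
If $E=\loc(\li)$ is a divisor, then $\dim\li=r+n-3$. In particular $r\ge1$, and $\dim\loc(\li_y)\ge r$ for every $y\in E$.
\end{proposition}

\begin{proof}
Let $f:\pu\to X$ be the normalization of a general curve of $\li$. The conormal line of $E$ defines a line subbundle $\Ol(a)\subset f^*\Omega_X$. We claim that $a>0$. Consider the dual sequence
$$0\longrightarrow\mathcal G\longrightarrow f^*T_X\longrightarrow\Ol(-a)\longrightarrow0.$$
By generic smoothness of $\U_\li\to E$, the deformations of $f$ inside $E$ give sections of $\mathcal G$ which generate it at a general point. So $\mathcal G$ is nef. As $f$ is not free, $a>0$.

Assume now that $\delta>0$. Choose a general curve $\ell$ of $\li$ and two general points $q,y\in\ell$. They are distinct smooth points of $E$. By the definition of a splitting, $E\cdot C>0$. Hence Lemma \ref{trans} gives a curve $\gamma$ of $C$ which is transverse to $E$ at $q$ and contains a point $x\in X^\circ$. By \eqref{dimq}, the fiber of $\eta:Q_x\to E$ contains an irreducible complete curve through $(\gamma,q,\ell,y)$. Let $B$ be its normalization, and let $b\in B$ lie over that point.

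Over $B$ we have two $\pu$-bundles $S_1,S_2$, with morphisms $e_1:S_1\to X$ and $e_2:S_2\to E\subset X$. Each $S_j$ has two sections $\sigma_j,s_j$, and
$$e_1(\sigma_1)=x,\qquad e_2(\sigma_2)=y,\qquad e_1\circ s_1=e_2\circ s_2=:g.$$
By $(*)$ the map $g:B\to E$ is not constant.

On $S_1$ the Hodge index theorem gives $\sigma_1^2\le0$. Since $x\notin E$, the sections $\sigma_1$ and $s_1$ are disjoint. Therefore
\begin{equation}\label{s1}
\deg s_1^*\Omega_{S_1/B}=-s_1^2=\sigma_1^2\le0.
\end{equation}

On $S_2$, let $\N\subset e_2^*\Omega_X$ be the saturation of the image of the conormal map $e_2^*\Ol_X(-E)\to e_2^*\Omega_X$. It is reflexive of rank one on a smooth surface, hence a line bundle. As $y$ is a smooth point of $E$, it coincides with $e_2^*\Ol_X(-E)$ near $\sigma_2$, so $\N\cdot\sigma_2=0$. Since $\ell$ is general, the claim above applies to the general fiber of $S_2$, and $\N$ has positive degree on it. A fiber and $\sigma_2$ span $N_1(S_2)$. Thus $\N$ is numerically a positive multiple of $e_2^*H$, and
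\begin{equation}\label{s2}
\deg s_2^*\N>0.
\end{equation}

The composition
$$s_2^*\N\longrightarrow g^*\Omega_X\longrightarrow s_1^*\Omega_{S_1/B}$$
does not vanish at $b$, because $\gamma$ is transverse to $E$ at $q$. This contradicts \eqref{s1} and \eqref{s2}. Hence $\delta=0$.

Finally, $\dim\li\ge n-2$ gives $r\ge1$. The fibers of $\U_\li\to E$ have dimension at least $r-1$, so $\dim\loc(\li_y)\ge r$ by Lemma \ref{locus}(a).
\end{proof}

We can now attach tails to free curves and smooth the result.

\begin{lemma}\label{smooth}
Let $E=\loc(\li)$ be a divisor of tails, and let $W$ be a dominating family with $E\cdot W>0$ and $H\cdot W+H\cdot\li<2\mu$. Let $\ell$ be a general curve of $\li$, let $q\in\ell$ be general, and let $\gamma$ be a curve of $W$ as in Lemma \ref{trans}. Then the stable map obtained by gluing the normalizations of $\gamma$ and $\ell$ at $q$ is a limit of normalizations of free rational curves which meet $X^\circ$.
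\end{lemma}

\begin{proof}
Put $w=-K_X\cdot W$. Neither $\gamma$ nor $\ell$ belongs to a second family. So the nearby stable maps with reducible source are parametrized by $\U_W\times_X\U_\li$. The map $\U_W\to X$ is smooth along $\gamma$. By Proposition \ref{expected}, these stable maps therefore form a set of dimension
$$(w+n-2)+(r+n-2)-n=w+r+n-4.$$
The space of all stable maps has dimension at least $w+r+n-3$ at our point. Hence $\gamma\cup\ell$ is a limit of maps with source $\pu$. Those close to it meet $X^\circ$ and have degree less than $2\mu$. So they are birational onto their images, which are free.
\end{proof}

\begin{proposition}\label{miss}
Suppose that $\beta=[V]$ for a dominating family $V$, and that $2d<3\mu$. Then $E\cdot V=0$ for every divisor of tails $E$.
\end{proposition}

\begin{proof}
Let $E=\loc(\li)$ and suppose that $E\cdot V>0$. We have
$$H\cdot V+H\cdot\li\le 2d-\mu<2\mu.$$
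Lemma \ref{smooth} then gives a dominating family of class $[V]+[\li]$. Its degree is less than $2\mu$ and its anticanonical degree is $n+1+r\ge n+2$. This contradicts Lemma \ref{bb}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}\label{proofs}

We first blow down the divisors of tails. Step 3 below follows the proof of \cite[Proposition 4.3]{OP}.

\begin{proposition}\label{key}
Let $V$ be a dominating family such that $\beta=[V]$ satisfies \eqref{hyp}. Assume that $E\cdot V=0$ for every divisor of tails $E$. Then the conclusion of Theorem \ref{general} holds, and the exceptional divisors of $\f$ are the divisors of tails.
\end{proposition}

\begin{proof}
Let $E_1,\dots,E_k$, with $k\ge0$, be the distinct divisors of tails. For each $i$ choose a splitting $(\li^i,C^i)$ with $\loc(\li^i)=E_i$, and a set $A_i=\loc(C^i_{x_i})$ as in Section \ref{tails}. Put $r_i=-K_X\cdot\li^i\ge1$ and $a_i=H\cdot\li^i\le d-\mu$.

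\medskip
\noindent{\bf Step 1}\quad \emph{If $(\li,C)$ is a splitting and $E=\loc(\li)$ is a divisor, then $E\cdot\li=-1$.}

\medskip
Apply Lemma \ref{smooth} with $W=C$, and take a one-parameter smoothing of $\gamma\cup\ell$. The nearby curves have class $[V]$ and are not contained in $E$, so they are disjoint from $E$. The inverse image of $E$ in the total space has pure codimension one and lies in the special fiber. It is therefore the component over $\ell$. Hence the normalization of $\gamma$ meets $E$ only at the attaching point, where it is transverse. Thus $E\cdot C=1$ and $E\cdot\li=-1$.

\medskip
\noindent{\bf Step 2}\quad \emph{The $E_i$ are pairwise disjoint, and every splitting $(\li,C)$ with $\loc(\li)=E_i$ has $[\li]=[\li^i]$.}

\medskip
By Step 1, $[\li^i]$ is not proportional to $[V]$. Lemma \ref{indep} gives $E_i=\loc(\li^i)_{A_i}$. By Lemma \ref{locus}, every curve in $E_i$ then has class
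\begin{equation}\label{half}
\lambda[V]+\nu[\li^i],\qquad\lambda\ge0.
\end{equation}
If $\loc(\li)=E_i$, write $[\li]$ in this form and intersect with $E_i$. We get $\nu=1$, so $[\li]-[\li^i]$ is a nonnegative multiple of $[V]$. By symmetry it is zero.

Let $j\ne i$. The numbers $E_j\cdot C^i$ and $E_j\cdot\li^i$ are nonnegative and their sum is zero, so both vanish. No curve through $x_i$ lies in $E_j$, hence $A_i\cap E_j=\emptyset$. A curve of $\li^i$ meeting $A_i$ is then not contained in $E_j$, so it is disjoint from $E_j$. These curves cover $E_i$, and therefore $E_i\cap E_j=\emptyset$.

\medskip
\noindent{\bf Step 3}\quad \emph{The divisor $D=H+\sum a_iE_i$ supports a contraction $\f:X\to X'$ onto a manifold, and $\f$ is a blow-up of disjoint smooth centers with exceptional divisors $E_i$.}

\medskip
We have $D\cdot\li^i=0$ and $D\cdot V=d$. Separate the components of an effective cycle according to the $E_i$ which contains them, if any, and pass to the limit. We see that every $z\in\overline{\cone}(X)$ is a sum $z_0+\sum z_i$ of classes in $\overline{\cone}(X)$, where $E_j\cdot z_0\ge0$ for all $j$ and $z_i=\lambda_i[V]+\nu_i[\li^i]$ is as in \eqref{half}. Then
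$$D\cdot z\ge H\cdot z_0+d\sum\lambda_i.$$
So $D$ is nef, and it vanishes exactly on the cone generated by the $[\li^i]$. This face is $K_X$-negative. Let $\f$ be its contraction. Then $D=\f^*H'$ for a line bundle $H'$ on $X'$, and the exceptional locus is $\bigcup E_i$.

Let $F\subset E_i$ be a nontrivial fiber. No curve of $A_i$ is contracted, so $F\cap A_i$ is finite. Every point of $F$ lies on a curve of $\li^i$ which meets $A_i$, and this curve is contained in $F$. Therefore
$$F=\bigcup_{q\in F\cap A_i}\loc(\li^i_q).$$
Each component of $\loc(\li^i_q)$ contains $q$ and meets $A_i$ in a finite set. As $A_i$ has pure dimension $n-r_i$, such a component has dimension at most $r_i$. Together with Proposition \ref{expected}, this gives $\dim F=r_i$.

Since $E_i\cdot\li^j=-\delta_{ij}$, each $[\li^i]$ spans an extremal ray, whose contraction agrees with $\f$ near $E_i$. On this ray $-E_i$ is positive and $K_X+r_i(-E_i)$ is zero. The claim now follows from Theorem \ref{aw}.

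\medskip
\noindent{\bf Step 4}\quad \emph{A limit of curves of $V$ which passes through a general point $x$ is either irreducible and reduced, or of the form $\gamma+\ell$, where $\gamma\ni x$ is irreducible and reduced and $\ell$ is contracted by $\f$.}

\medskip
In the space of one-pointed stable maps, take the closure of the set of pointed normalizations of curves of $V$. Consider the fiber of its evaluation map over a general $x\in X^\circ$. Each component of this fiber has dimension $n-1$, and its general point is a pointed curve of $V$. Every limit cycle through $x$ is the image of a stable map in this fiber. Let $M$ be the normalization of one of the components.

Consider a stable map parametrized by $M$. Since $d<2\mu$, exactly one non-contracted component $\gamma$ has image meeting $X^\circ$, and it maps birationally onto its image. The other components have total degree at most $d-\mu<2\iota$. So at most one of them, $\ell$, is not contracted, and it also maps birationally. By stability, a maximal contracted subtree would carry the marked point and meet both $\gamma$ and $\ell$. This is impossible, as the image of $\ell$ does not contain $x$. Thus the source is $\gamma$ or $\gamma\cup\ell$, the marked point lies on $\gamma$, and there are no automorphisms.

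We therefore have a universal curve $\pi:U\to M$, a morphism $e:U\to X$, and a section $\sigma$ in the smooth locus of $\pi$ with $e(\sigma)=x$. The variety $U$ is normal, since $M$ is normal and $\pi$ is a flat family of nodal curves with smooth general fiber. By Lemma \ref{bb}, $e$ is generically finite, hence surjective.

Let $\psi=\sigma^*\Ol_U(-\sigma)$. Given a smooth complete curve $B\to M$, consider the component of $U\times_MB$ which contains the section. On this surface $e^*H$ is nef and nonzero, and it is trivial on the section. By the Hodge index theorem the section has nonpositive self-intersection. So $\psi$ is nef. The divisor
$$h=\sigma+\pi^*\psi$$
is trivial on $\sigma$ and nonnegative on curves not contained in $\sigma$. Hence $h$ is nef.

Near a node of a fiber, $U$ has an equation $uv=t$, with $t$ a nonzero local function on $M$. We choose the coordinates so that $u$ vanishes on the component $\ell$. The functions $t$ define a Cartier divisor $\Delta\subset M$, supported on the locus of reducible fibers. The components $\ell$ sweep out a Cartier divisor $L\subset U$, with equation $u$ near the nodes and $t$ near its other points. On a reducible fiber we have $L\cdot\gamma=1$ and $L\cdot\ell=-1$.

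Write $L=\sum L_j$ according to the connected components $\Delta_j$ of $\Delta$. Over $\Delta_j$ the numerical class in $X$ of the component $\ell$ is constant; call it $\ell_j$. Set
$$G=\sum_j(D\cdot\ell_j)L_j.$$
The divisor $e^*D+G-d\sigma$ has degree zero on every component of every fiber of $\pi$, so it is a pullback from $M$. Restricting it to $\sigma$, we find
\begin{equation}\label{formula}
e^*D+G\sim d\,h.
\end{equation}

For a reducible fiber, any two families containing the images of $\ell$ and $\gamma$ form a splitting of $[V]$. If $\ell_j$ is one of the $[\li^i]$, then $D\cdot\ell_j=0$. Suppose that it is not. By Step 2, none of the finitely many splittings arising over $\Delta_j$ has a divisor of tails, so $e(L_j)$ has codimension at least two. By Lemma \ref{indep}, $\ell_j$ is then a positive multiple of $[V]$, so $D\cdot\ell_j>0$.

Thus $G$ is effective and its image has codimension at least two. By \eqref{formula} it is nonnegative on the curves contracted by $e$. Lemma \ref{neg} gives $G=0$. Hence every $\ell_j$ is one of the $[\li^i]$, as required.

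\medskip
\noindent{\bf Step 5}\quad \emph{Conclusion.}

\medskip
A general curve of $V$ is disjoint from the $E_i$. So its image is a general curve of a dominating family $V'$ on $X'$, with $-K_{X'}\cdot V'=n+1$. Every limit of curves of $V'$ is the push-forward of a limit of curves of $V$. By Step 4, those passing through $\f(x)$ are irreducible and reduced. Hence $V'$ is locally unsplit. By Theorem \ref{cmsb}, $X'\simeq\proj^n$ and $V'$ is the family of lines. Finally $H'\cdot V'=d$, so $H\simeq\f^*\Ol_{\proj^n}(d)-\sum a_iE_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We have $d<2\mu$, so $-K_X\cdot V=n+1$ by Lemma \ref{bb}. Thus $[V]$ satisfies \eqref{hyp}, and we apply Propositions \ref{miss} and \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1). Since $\mu\ge d-1$ and $d\ge4$, both inequalities of Theorem \ref{general} hold, and all the $a_i$ are equal to one. Put $T=\bigcup T_i$. If $\Sec(T)=\proj^n$, the strict transforms of the secant lines cover $X$ and have degree at most $d-2$, which is excluded. This proves (2) and the last assertion.

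Assume (2), and put $\cH=\f^*\Ol_{\proj^n}(1)$. General lines show that $(X,H)$ is $d$-connected. Let $W$ be a dominating family; we must prove that $H\cdot W\ge d-1$. Put
$$m=\cH\cdot W\ge1,\qquad b_i=E_i\cdot W\ge0,\qquad r_i=\codim T_i-1,$$
so that $H\cdot W=dm-\sum b_i$. If $m=1$, then $\sum b_i\le1$ because $\Sec(T)\ne\proj^n$, and we are done.

Let $m\ge2$. From $-K_X\cdot W>0$ we get
\begin{equation}\label{free}
\sum r_ib_i<m(n+1).
\end{equation}
We claim that $\sum b_i<3m$. This follows from \eqref{free} if $3r_i\ge n+1$ for all $i$. Otherwise we may assume that $3r_1\le n$. Then $n\ge3$ and $3\dim T_1\ge2n-3$. By Theorem \ref{zak}, $T_1$ lies in a hyperplane. So $\cH-E_1$ is effective and $b_1\le m$.

For $i\ne1$, the join of the disjoint varieties $T_1$ and $T_i$ has dimension $\dim T_1+\dim T_i+1$. It lies in $\Sec(T)$, so this number is at most $n-1$. Hence
$$r_i\ge n-r_1\ge\frac{2n}{3}\ge\frac{n+1}{2}.$$
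Now \eqref{free} gives $\sum_{i\ne1}b_i<2m$, and the claim follows. Therefore
$$H\cdot W\ge(d-3)m+1\ge2d-5\ge d-1.\qedhere$$
\end{proof}

\section{RCC manifolds}\label{rcc}

Our starting point in degree three is the following result. A line is a rational curve of degree one.

\begin{theorem}[{\cite[Theorem 1.1]{OP}}]\label{op}
Let $(X,H)$ be an RCC manifold of dimension $n\ge3$, not covered by lines. Then there is a blow-up $\f:X\to Y$ of disjoint smooth centers $T_i$, with $H\simeq\f^*H_Y-\sum E_i$, where $(Y,H_Y)$ is an RCC manifold not covered by lines. Either $(Y,H_Y)\simeq(\proj^n,\Ol(3))$, or $\pic(Y)=\mathbb ZH_Y$, $-K_Y=\frac{n+1}{3}H_Y$ and $\dim T_i<\frac{n+1}{3}$ for all $i$.
\end{theorem}

The manifolds $Y$ of the second type can be characterized by their lines alone.

\begin{proposition}\label{rho1}
Let $Y$ be a manifold of dimension $n=3r-1$ with $\pic(Y)=\mathbb ZH_Y$, $H_Y$ ample and $-K_Y=rH_Y$. Assume that $Y$ is not covered by lines. Then $r\ge2$ and $\mu=2$. Moreover, $(Y,H_Y)$ is RCC if and only if some family of lines $\li$ sweeps out a divisor $E$. In that case $\dim\loc(\li_y)\ge r$ for all $y\in E$.
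\end{proposition}

\begin{proof}
The index shows that $Y\not\simeq\proj^n$. In particular $Y$ is not a surface, so $r\ge2$. By Mori's theorem \cite[II.5.14]{Ko}, $Y$ is covered by rational curves of anticanonical degree at most $n+1$, so $\mu\le3$. If $\mu=3$, a dominating family of degree three is locally unsplit, contradicting Theorem \ref{cmsb}. Hence $\mu=2$, and the class $\beta$ of degree three satisfies \eqref{hyp}. In every splitting of $\beta$, the family $\li$ consists of lines.

Suppose that $(Y,H_Y)$ is RCC. If there were no divisor of tails, Proposition \ref{key} would give $Y\simeq\proj^n$. So some family of lines sweeps out a divisor.

Conversely, let $\li$ be a family of lines whose locus is a divisor $E$, and let $C$ be a dominating family of degree two. Since $E$ is ample, $(\li,C)$ is a splitting of $\beta$. Lemma \ref{smooth}, with $W=C$, gives a dominating family of class $\beta$. By Lemma \ref{bb} its curves join two general points. The last assertion is part of Proposition \ref{expected}.
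\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
Apply Theorem \ref{op}. If $(Y,H_Y)\simeq(\proj^n,\Ol(3))$, then $\Sec(\bigcup T_i)\ne\proj^n$, because $X$ is not covered by lines. This is case (1).

Otherwise put $r=(n+1)/3$, and take $\li$ and $E$ as in Proposition \ref{rho1}. A line of $Y$ which meets $T_i$ is contained in $T_i$, since otherwise its strict transform would have $H$-degree at most zero. Suppose that $\dim T_i>0$. The ample divisor $E$ then contains a point $y\in T_i$, and $\loc(\li_y)\subset T_i$. This gives $\dim T_i\ge r$, against Theorem \ref{op}. So all the centers are points, and no line passes through them.

Let $p$ be one of these points. As $Y$ is covered by rational curves of degree two, a rational cycle of degree two passes through $p$. No line contains $p$, so this cycle is an irreducible curve of degree two. Its strict transform has anticanonical degree at most $2r-(n-1)=2-r\le0$. Thus $X$ is not Fano.

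The converse statement is contained in Proposition \ref{rho1}.
\end{proof}

\section{Examples}\label{ex}

\begin{example}
Let $T\subset\proj^n$ be smooth, with $\Sec(T)\ne\proj^n$, and cut out as a scheme by hypersurfaces of degree $d-1$, where $d\ge4$. Then $\f^*\Ol(d)-\sum E_i$ is ample on the blow-up of $T$, and we obtain a manifold as in Theorem \ref{main}. The condition on $\Sec(T)$ is automatic when $2\dim T+1<n$. The Veronese surface in $\proj^5$ and the Segre variety $\proj^2\times\proj^2\subset\proj^8$ give examples outside this range, for every $d\ge4$.
\end{example}

\begin{example}
The inequality $d<\mu+2\iota$ is sharp in every dimension. Blow up a point $p\in\proj^n$, and then a point of the exceptional divisor. Let $\cH$ be the pullback of a hyperplane, $E_1$ the total transform of the first exceptional divisor, and $E_2$ the second exceptional divisor. For $d\ge4$ put
$$H=d\cH-2E_1-E_2=(d-3)\cH+(\cH-E_1)+(2\cH-E_1-E_2).$$
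The three summands are base point free and span $N^1(X)$, so $H$ is ample. The pair is $d$-connected with respect to the family $V$ of strict transforms of general lines.

The divisor $H-(d-2)\cH=2(\cH-E_1-E_2)+E_2$ is effective, and general lines through $p$ have degree $d-2$. So $\mu=d-2$, while the lines in $E_2$ give $\iota=1$. For $d\ge7$ we have $2d<3\mu$ and $d=\mu+2\iota$. The two exceptional prime divisors have degree zero on $V$ and meet each other. Hence the conclusion of Theorem \ref{general} fails.
\end{example}

\begin{example}
The inequality $2d<3\mu$ is sharp for surfaces. Let $X$ be a smooth cubic surface, let $H=-K_X$, and let $V$ be the family of irreducible singular plane sections. The pencil of planes through two general points contains such sections, so $(X,H)$ is $3$-connected with respect to $V$. Here $\mu=2$ and $\iota=1$, so $2d=3\mu$ and $d<\mu+2\iota$.

Each of the $27$ lines is a divisor of tails and has degree one on $V$, so Proposition \ref{miss} fails. Since $[V]$ is ample, it is not the pullback of the class of a line under any blow-down $X\to\proj^2$. A manifold $Y$ as in Theorem \ref{cubic}(2) would be a higher dimensional analogue of this example.
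\end{example}

\begin{thebibliography}{99}

\bibitem{ACO} M. Andreatta, E. Chierici and G. Occhetta, \emph{Generalized Mukai conjecture for special Fano varieties}, Cent. Eur. J. Math. 2 (2004), 272--293.

\bibitem{AW} M. Andreatta and J. A. Wi\'sniewski, \emph{A note on nonvanishing and applications}, Duke Math. J. 72 (1993), 739--755.

\bibitem{BSW} M. C. Beltrametti, A. J. Sommese and J. A. Wi\'sniewski, \emph{Results on varieties with many lines and their applications to adjunction theory}, in: Complex algebraic varieties (Bayreuth, 1990), Lecture Notes in Math. 1507, Springer, 1992, 16--38.

\bibitem{CD} C. Casagrande and S. Druel, \emph{Locally unsplit families of rational curves of large anticanonical degree on Fano manifolds}, Int. Math. Res. Not. (2015); arXiv:1212.5083.

\bibitem{CMSB} K. Cho, Y. Miyaoka and N. I. Shepherd-Barron, \emph{Characterizations of projective space and applications to complex symplectic manifolds}, in: Higher dimensional birational geometry (Kyoto, 1997), Adv. Stud. Pure Math. 35, 2002, 1--88.

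\bibitem{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, in: Algebraic geometry (Santa Cruz, 1995), Proc. Sympos. Pure Math. 62, Part 2, 1997, 45--96.

\bibitem{IR} P. Ionescu and F. Russo, \emph{Conic-connected manifolds}, J. Reine Angew. Math. 644 (2010), 145--157.

\bibitem{Ke} S. Kebekus, \emph{Characterizing the projective space after Cho, Miyaoka, Mori and Shepherd-Barron}, in: Complex geometry (G\"ottingen, 2000), Springer, 2002, 147--155; arXiv:math/0107069.

\bibitem{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3) 32, Springer, 1996.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem{OP1} G. Occhetta and V. Paterno, \emph{Rationally cubic connected manifolds I: manifolds covered by lines}, J. Math. Soc. Japan 64 (2012); arXiv:1003.4936.

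\bibitem{OP} G. Occhetta and V. Paterno, \emph{Rationally cubic connected manifolds II}, Rev. Mat. Iberoam. 28 (2012), 815--838. Numbering as in arXiv:1009.3811.

\bibitem{Zak} F. L. Zak, \emph{Tangents and secants of algebraic varieties}, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}
\end{document}
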